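\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}

\begin{document}

\begin{center}
{\bf\Large Topological Charge of real Sine-Gordon solutions with arbitrary spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction. The Reality Problem beyond the Finite-Gap Case.}

A real solution of the Sine-Gordon (SG) equation
$$
u_{tt}-u_{xx}+\sin u=0
$$
is periodic with period $T$ if $u(x+T)=u(x)+2\pi n$ for an integer $n$, its {\bf Topological Charge}. For non-periodic solutions one studies the density $\bar n=\lim_{L\to\infty}[u(L)-u(0)]/2\pi L$. This conservation law is not a function of the spectrum of the Lax operator, because the set of real solutions with a given spectrum may be disconnected.

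For the finite-gap solutions \cite{KK} with a nonsingular spectral curve the picture is complete. Cherednik \cite{Cher} showed that a curve with $2m$ negative branch points carries $2^m$ real tori. They were located in the Jacobian in \cite{DNa,EF}. A formula for $\bar n$ was proposed by Dubrovin and Novikov \cite{DN} and proved by Grinevich and Novikov \cite{GN} (see also \cite{GN2}), who labelled the tori by the signs of an ``admissible polynomial''. Grinevich and Kaipa \cite{GK} then derived it from the $\Theta$-functional formulas.

These proofs need a compact nonsingular curve. The curve of a periodic solution has in general infinite genus (for the spectral theory on the circle see McKean \cite{McK}), and it may be singular. The singular points cannot be discarded: we shall see that they change both the number of components and the set of charges. A random solution need not have a spectral curve at all.

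\medskip
{\bf\Large Problem}: Express the topological charge through the spectral data with no restriction on the spectrum, and find all the values it takes when the spectrum is fixed.
\medskip

We solve this problem for all periodic solutions of finite energy. Let $\Delta(\lambda)$ be the Floquet discriminant. Let $m$ be the number of intervals forming the set $\{\lambda<0:|\Delta|<1\}$, and let $d$ be the number of those at whose ends $\Delta$ has opposite signs. Then the isospectral set has exactly $2^m$ connected components (Theorem~\ref{T1}). The charge is given on each of them by a sum of signs, and its values are exactly $-d,-d+2,\ldots,d$ (Theorem~\ref{T2}). No genericity is assumed.

We also solve it for all non-periodic data that have bounded mean energy and a Lyapunov exponent (Theorem~\ref{T3}). This class contains the finite-gap solutions and almost every realization of a stationary ergodic field of finite mean energy. The curve is replaced by the density of states $N$, the signs are replaced by a function $s$ on $\R_-=(-\infty,0)$, and
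$$
\bar n=\int_{\R_-}s\,dN,\qquad |s|\le1 .
$$
Every such function $s$ occurs, so the densities fill exactly the segment $[-N(\R_-),N(\R_-)]$. The theorem of \cite{GN} is a special case (Appendix~2). The data that we construct for a prescribed $s$ are not claimed to be ergodic, and we do not know whether they can be chosen so.

Several ideas are borrowed. The use of convexity is that of \cite{GN}. Factorization along the characteristics goes back to Krichever \cite{Kr} (see also \cite{Toda}), and its global solvability is due to Brander \cite{Br}. Our signs are Krein signatures, which were applied to SG on the line in \cite{BJ}. The relation between rotation number and density of states is well known when the rotation is monotone in the spectral parameter \cite{JM,BCDFK}; here it is not monotone. Averaging of zeros to obtain the Laplacian of a Lyapunov exponent is used in \cite{DD}. The measures $\frac12(1\pm s)N$ correspond to the kink and antikink densities of the physical literature \cite{KB}.

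\section{The linear problem for the Sine-Gordon equation. Known results.}

\subsection{Zero Curvature representation. The monodromy matrix.}

Put $\sigma_3=\diag(1,-1)$ and
$$
D_\alpha=e^{i\alpha\sigma_3/2},\qquad
J_\alpha=\begin{pmatrix}0&e^{i\alpha}\\-e^{-i\alpha}&0\end{pmatrix}=D_\alpha J_0D_{-\alpha}.
$$
In the variables $\xi=(x+t)/4$, $\eta=(x-t)/4$ the SG equation is the compatibility condition \cite{AKNS} of
\begin{equation}\label{zc}
\Phi_\xi=\left(\tfrac i2u_\xi\sigma_3+\zeta J_0\right)\Phi,\qquad
\Phi_\eta=-\zeta^{-1}J_u\Phi .
\end{equation}
This is the system of \cite{GN} with $\lambda=\zeta^2$ and $\Phi=(\psi_1,\psi_2/\zeta)$. We work with the Cauchy data $(u,v)=(u,u_t)$ at $t=0$.

\begin{definition}
A {\bf field} on $[0,T]$ is a real pair $(u,v)\in H^1\times L^2$, with $u$ taken modulo constants from $2\pi\Z$. Its energy is
$\En=\int_0^T(\frac12u_x^2+\frac12v^2+1-\cos u)\,dx$. It is {\bf periodic} if $u(T)-u(0)\in2\pi\Z$.
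\end{definition}

Throughout, $\ell=T/4$ and $w=u_x+v$. At $t=0$ the system (\ref{zc}) gives
\begin{equation}\label{lin}
\Phi_x=A\Phi,\qquad A=\tfrac14\left(iw\sigma_3+\zeta J_0-\zeta^{-1}J_u\right).
\end{equation}
For any field, periodic or not, the {\bf monodromy matrix} $M=M[u,v](\zeta)$ is defined by $\Phi(T)=M\Phi(0)$. It is holomorphic in $\C^*=\C\setminus\{0\}$, and
\begin{equation}\label{sym}
M(\zeta)\in SU(2)\ \mbox{ for real }\zeta,\qquad M(-\zeta)=\sigma_3M(\zeta)\sigma_3 .
\end{equation}
Write $f^*(\zeta)=\overline{f(\bar\zeta)}$, and call $f$ real if $f^*=f$. Then (\ref{sym}) means that
\begin{equation}\label{form}
M=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},\qquad a=\Delta+iP,\qquad \Delta^2+P^2+bb^*=1,
\end{equation}
where $b$ is odd and $\Delta,P$ are real and even. We regard even functions of $\zeta$, including the operator norm $\|M\|$, as functions of $\lambda$. The function $\Delta$ is the {\bf discriminant}. The substitution $\Phi\to D_{-u}\Phi$ exchanges $0$ and $\infty$:
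\begin{equation}\label{inv}
M[u,v](\zeta)=D_{u(T)}\,M[-u,v](-1/\zeta)\,D_{-u(0)} .
\end{equation}

For $\lambda\in\R_-$ we take $\zeta=i\kappa$, $\kappa>0$. There $b^*=-\bar b$, so
\begin{equation}\label{neg}
\Delta^2+P^2=|a|^2=1+|b|^2,\qquad \|M\|=|a|+|b| .
\end{equation}
The vectors $re_\phi$, where $r,\phi\in\R$ and $e_\phi=(ie^{i\phi/2},e^{-i\phi/2})^t$, form a real plane. For $\zeta=i\kappa$ it is preserved by (\ref{lin}), which becomes
\begin{equation}\label{pr}
2\phi_x=w-\kappa\sin\phi+\frac{\sin(u-\phi)}\kappa,\qquad
4(\log r)_x=\kappa\cos\phi+\frac{\cos(u-\phi)}\kappa .
\end{equation}

The next estimates are of a standard kind; they are proved in Appendix~1. Put $y(\zeta)=|\Im\zeta|+|\Im\zeta^{-1}|$.

\begin{lemma}\label{Las}
For every field on $[0,T]$:

(a) $\|M(\zeta)\|\le e^{\ell y(\zeta)}$.

(b) $M(\zeta)=I\cos\ell\zeta+J_0\sin\ell\zeta+o(e^{\ell|\Im\zeta|})$ as $\zeta\to\infty$.

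(c) For $\zeta=i\kappa$, $\kappa\to+\infty$, both $\log2\Delta$ and $\log\|M\|$ have the form
$$
\ell\kappa+\frac1{4\kappa}\int_0^T\left(\cos u-\tfrac12w^2\right)dx+o(1/\kappa).
$$
\end{lemma}

By (\ref{inv}), there is a similar expansion at $\kappa=0$, with $v-u_x$ in place of $w$. Adding the two coefficients, we see that {\it the energy is determined by $\|M\|$ on $\R_-$, and for a periodic field it is determined by $\Delta$.}

\subsection{Characteristic data. Two factorization theorems.}

The segment $t=0$, $0\le x\le T$ is the diagonal of the square $0\le\xi,\eta\le\ell$. In this square the Cauchy and Goursat problems for SG are Volterra equations with a Lipschitz nonlinearity, so they are uniquely solvable. For our class of data the solution is the sum of an $H^1$ function of $\xi$, an $H^1$ function of $\eta$ and a $C^1$ function. Hence fields correspond one-to-one to the pairs
$$
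f=u(\cdot,0),\qquad g=u(\ell,\cdot),\qquad f,g\in H^1(0,\ell),\qquad f(\ell)=g(0),
$$
taken modulo a common constant from $2\pi\Z$. Let $W_h(\zeta)$ be the value at the point $\ell$ of the solution of $W'=\zeta J_hW$, $W(0)=I$. Integration of (\ref{zc}) along two sides of the square gives
\begin{equation}\label{char}
M[u,v](\zeta)=W_g(-1/\zeta)\,W_{f(\ell)-f}(\zeta)\,D_{f(\ell)-f(0)},
\end{equation}
first for smooth data and then, by approximation, for all fields.

We use two classical results on $2\times2$ matrix functions.

{\bf Birkhoff's theorem} \cite{Bir}. A holomorphic map $\C^*\to GL_2(\C)$ can be written as $M_-\diag(\zeta^{k_1},\zeta^{k_2})M_+$. Here $k_1\ge k_2$ are integers, $M_+$ is holomorphic and invertible in $\C$, and $M_-$ is so in $\C^*\cup\{\infty\}$.

{\bf Potapov's theorem} \cite{Pot}. Let an entire matrix function be unitary on $\R$, contractive for $\Im\zeta>0$, and equal to $I$ at $\zeta=0$. Then it is the value at some $\tau=\ell'\ge0$ of the solution of $Z_\tau=i\zeta H(\tau)Z$, $Z|_{\tau=0}=I$, where $H$ is measurable, $H\ge0$ and $\tr H=2$.

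\subsection{Real finite-gap solutions.}\label{Sfg}

Let $\mu^2=R(\lambda)=\lambda\prod_{j=1}^{2g}(\lambda-E_j)$ be the nonsingular curve of a real finite-gap solution, and let $E_1>\ldots>E_{2m}$ be its negative branch points. The zeros $(\lambda_j,\mu_j)$ of the first component of the Baker-Akhiezer function satisfy $\mu_j=\lambda_jP_{g-1}(\lambda_j)$, where $P_{g-1}$ is the real admissible polynomial of \cite{GN}:
\begin{equation}\label{adm}
R-\lambda^2P_{g-1}^2=\lambda QQ^*,\qquad Q=\prod\nolimits_j(\lambda-\lambda_j).
\end{equation}
It has a constant sign $s_k$ on $[E_{2k},E_{2k-1}]$. The theorem of Grinevich and Novikov states that
\begin{equation}\label{GNf}
\bar n=-\sum_{k=1}^m\frac{(-1)^{k-1}s_k}{2\pi}\oint_{b_k}dp
=\frac1\pi\sum_{k=1}^ms_k\int_{E_{2k}}^{E_{2k-1}}dp\,\big|_{\mu>0}.
\end{equation}
Here $dp$ is the quasimomentum differential. The cycle $b_k$ is the oval over $[E_{2k},E_{2k-1}]$, directed to the right where $\sgn\mu=(-1)^k$.

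\section{Effective description of the isospectral set. Admissible pairs.}

\subsection{Characterization of the monodromy matrices.}

\begin{lemma}\label{Lone}
Let $W$ be an entire matrix function satisfying (\ref{sym}), with $W(0)=I$ and
$$
\|W(\zeta)\|\le Ce^{\ell|\Im\zeta|},\qquad \log\|W(i\kappa)\|\ge\ell\kappa-C/\kappa\quad(\kappa\ge1).
$$
Then $W=W_h$ for a real $h\in H^1(0,\ell)$, which is unique modulo $2\pi$.
\end{lemma}

{\it Proof.} By the Phragm\'en-Lindel\"of principle, Potapov's theorem applies to $e^{i\ell\zeta}W$. Comparison of determinants gives $\ell'=\ell$. Hence $W$ is the transfer matrix over $[0,\ell]$ of the system
$$
\psi'=-i\zeta S\psi,\qquad S=I-H=\vec S\cdot\vec\sigma,\qquad |\vec S|\le1,
$$
where $\vec\sigma$ is the triple of Pauli matrices.

{\it Regularity of $S$.} For $\zeta=i\kappa$ take a solution with $|\psi(0)|=1$ and $|\psi(\ell)|=\|W\|$. The unit vector $\vec k=\psi^\dagger\vec\sigma\psi/|\psi|^2$ satisfies
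$$
(\log|\psi|)'=\kappa\,\vec S\cdot\vec k,\qquad
\vec k'=2\kappa\bigl(\vec S-(\vec S\cdot\vec k)\vec k\bigr).
$$
The first equation gives $\int(1-\vec S\cdot\vec k)\le C/\kappa^2$. We also have
$$
|\vec k'|^2\le8\kappa^2(1-\vec S\cdot\vec k),\qquad |\vec S-\vec k|^2\le2(1-\vec S\cdot\vec k).
$$
So as $\kappa\to\infty$ the functions $\vec k$ stay bounded in $H^1$ and tend to $\vec S$ in $L^2$. Therefore $\vec S\in H^1$ and $|\vec S|=1$.

{\it Uniqueness of $S$.} Let another such coefficient $\tilde S$ give the same $W$. Splitting $[0,\ell]$ at a point $\tau$, write $W=W_2W_1=\tilde W_2\tilde W_1$, and put $G=\tilde W_1W_1^{-1}=\tilde W_2^{-1}W_2$. For $\zeta=i\kappa$ choose unit vectors $z_1,z_2$ with $|\det(Wz_1,z_2)|=\|W\|$. Put $\psi_1=W_1z_1$ and $\psi_2=W_2^{-1}z_2$. Then
$$
|\psi_1|,|G\psi_1|\le e^{\kappa\tau},\qquad |\psi_2|,|G\psi_2|\le e^{\kappa(\ell-\tau)},\qquad |\det(\psi_1,\psi_2)|=\|W\| .
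$$
By Cramer's rule $\|G(i\kappa)\|\le2e^{\kappa\ell}/\|W\|$, which is bounded. Since $G\in SU(2)$ on $\R$, we have $\|G(-i\kappa)\|=\|G(i\kappa)\|$. Thus $G$ is entire, of exponential type, and bounded on both axes. It follows that $G\equiv G(0)=I$. As $\tau$ was arbitrary, $\tilde S=S$.

By (\ref{sym}) the coefficient $-\sigma_3S\sigma_3$ gives the same $W$. So $S$ is off-diagonal, that is, $S=iJ_h$ with $h\in H^1$. \hfill$\Box$

\begin{lemma}\label{Lmon}
Let $M$ be holomorphic in $\C^*$ and satisfy (\ref{sym}) and
\begin{equation}\label{class}
\|M(\zeta)\|\le Ce^{\ell y(\zeta)},\qquad \log\|M(i\kappa^{\pm1})\|\ge\ell\kappa-C/\kappa\quad(\kappa\ge1).
\end{equation}
Then $M=D_\alpha M[u,v]D_\beta$ for a field on $[0,T]$ and real $\alpha,\beta$. Moreover, a field is determined by its monodromy matrix.
\end{lemma}

{\it Proof.} In the Birkhoff factorization $k_1+k_2=0$, because $\det M=1$. In fact both indices vanish (cf.\ \cite{Br}). Indeed, let $k_2<0$. The entire vector $F=M_+^{-1}(0,1)^t$ has no zeros, and $MF\to0$ at $\infty$. By unitarity the entire function $F(\bar\zeta)^\dagger F(\zeta)$ does not change when $F$ is replaced by $MF$. So it vanishes identically, although it equals $|F|^2$ on $\R$.

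Thus $M=W_-(-1/\zeta)W_+(\zeta)C_0$, where $W_\pm$ are entire and invertible, $W_\pm(0)=I$, and $C_0$ is constant. By Liouville's theorem the three factors are unique and have determinant $1$. Hence they inherit (\ref{sym}); in particular $C_0=D_c$ with $c$ real. Since $W_\pm(-1/\zeta)=I+O(1/\zeta)$ at $\infty$, the bounds (\ref{class}) show that Lemma~\ref{Lone} applies to $W_+$ and $W_-$.

So $W_-=W_{g_1}$ and $W_+=W_h$. Put $\alpha=h(\ell)$, $g=g_1-\alpha$ and $f=g(0)+\alpha-h$. By (\ref{char}), the field with characteristic data $f,g$ is the required one.

A monodromy matrix satisfies (\ref{class}) by Lemma~\ref{Las} and (\ref{inv}). The factors in (\ref{char}) are unique, and by Lemma~\ref{Lone} they determine $g$ modulo $2\pi$ and $f(\ell)-f$. This determines the field. \hfill$\Box$

\medskip
The constants $\alpha,\beta$ are read off from the behaviour at $\zeta=\infty$:
\begin{equation}\label{ab}
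M=D_{\alpha+\beta}\cos\ell\zeta+D_{\alpha-\beta}J_0\sin\ell\zeta+o(e^{\ell|\Im\zeta|}).
\end{equation}

\subsection{Topological types and connected components.}

We call the connected components of the set $\{\lambda<0:|\Delta|<1\}$ the {\bf bands} of a field. By (\ref{neg}), $P$ does not vanish on a band.

Fix a periodic field. Its {\bf isospectral set} $\mathcal I$ consists of all periodic fields on $[0,T]$ with the same $\Delta$, and carries the topology of $H^1\times L^2$. By Lemma~\ref{Las} and (\ref{inv}), $|\Delta|\to\infty$ at both ends of $\R_-$. So there are finitely many bands
$$
(E_{2k},E_{2k-1}),\quad k=1,\ldots,m,\qquad 0>E_1>E_2\ge E_3>\ldots>E_{2m}.
$$
Two bands may have a common end, and they are then counted separately.

\begin{definition}
The {\bf Topological Type} of a field from $\mathcal I$ is the collection $(s_1,\ldots,s_m)$, where $s_k=\pm1$ is the sign of $P$ on the $k$-th band.
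\end{definition}

\begin{theorem}\label{T1}
For every periodic field the set $\mathcal I$ is compact and has exactly $2^m$ connected components. They are path-connected, and each consists of all fields of one topological type.
\end{theorem}

{\bf Proof}. Let $\mathcal B$ be the Banach space of functions of $\zeta$ holomorphic in $\C^*$, with the norm $\sup|f|e^{-\ell y}$. Call a pair $(P,b)\in\mathcal B^2$ {\bf admissible} if $P$ is real and even, $b$ is odd, and
$$
P^2+bb^*=1-\Delta^2 .
$$
This is the analogue of (\ref{adm}). Let $\mathcal X$ be the set of admissible pairs, with the topology of locally uniform convergence. The type of a pair is defined by the signs of $P$, and it is locally constant on $\mathcal X$.

\begin{lemma}\label{Lhom}
The set $\mathcal I$ is compact. The map $\mathcal I\times\{|c|=1\}\to\mathcal X$ sending a field and a number $c$ to $(P,cb)$ is a homeomorphism.
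\end{lemma}

{\it Proof.} The energy is constant on $\mathcal I$. So any sequence in $\mathcal I$ has a subsequence along which $u$ converges uniformly and $u_x,v$ converge weakly. Then $\int_0^xw$ converges uniformly. Removing the term $iw\sigma_3$ from (\ref{lin}) by a diagonal gauge transformation, we see that $M$ converges locally uniformly. Thus the limit lies in $\mathcal I$ and has the same energy, which makes the convergence strong. So $\mathcal I$ is compact and the map is continuous.

The map is injective, since $c$ is found from Lemma~\ref{Las}(b) and the field from Lemma~\ref{Lmon}. It remains to show that it is onto.

An admissible pair defines a matrix $M$ by (\ref{form}). Its norm is at least its spectral radius, which is at least $2|\Delta|-1$. So (\ref{class}) follows from Lemma~\ref{Las} and (\ref{inv}), applied to the fixed field. Hence $M=D_\alpha M[u,v]D_\beta$. The trace of (\ref{ab}) shows that $D_{\alpha+\beta}=I$. So $M[u,v]$ has the entries $\Delta+iP$ and $e^{-i\alpha}b$. By (\ref{inv}),
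$$
\Delta(-\kappa^{-2})/\cosh\ell\kappa\to\cos\tfrac12\bigl(u(T)-u(0)\bigr),\qquad\kappa\to\infty .
$$
This limit is $\pm1$, because $\Delta$ also belongs to a periodic field. So $(u,v)$ is periodic. \hfill$\Box$

\begin{lemma}\label{Lback}
All $2^m$ types occur in $\mathcal I$.
\end{lemma}

{\it Proof.} We use the B\"acklund transformation. Take a field from $\mathcal I$ and let $E_{2k}=-\kappa_0^2$. Since $|\Delta(E_{2k})|=1$, the matrix $M(i\kappa_0)$ has an eigenvector in the real plane $\{re_\phi\}$. So (\ref{pr}) with $\kappa=\kappa_0$ has a solution with $\phi(T)-\phi(0)\in2\pi\Z$. Define a periodic field and a matrix by
$$
\tilde u=2\phi-u,\qquad \tilde w=w-2\kappa_0\sin\phi,\qquad G=\zeta I+\kappa_0J_\phi .
$$
We have
$$
[J_0,J_\phi]=2i\sigma_3\sin\phi,\quad J_{\tilde u}J_\phi=J_\phi J_u,\quad J_u-J_{\tilde u}=2i\sin(u-\phi)\,\sigma_3J_\phi .
$$
With (\ref{pr}) these give $G_x=\tilde AG-GA$. So $\tilde M=GMG^{-1}$, where $G$ is taken at $x=0$, and the new field lies in $\mathcal I$.

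On a band the Hermitian matrix $\Lambda=-i\sigma_3(M-\Delta I)$ has determinant $1-\Delta^2>0$ and trace $2P$. So it is definite, with the sign of $P$. For $\zeta=i\kappa$ we have $G^\dagger\sigma_3G=(\kappa^2-\kappa_0^2)\sigma_3$, and therefore
$$
G^\dagger\tilde\Lambda G=(\kappa^2-\kappa_0^2)\Lambda .
$$
Thus the transformation reverses $s_1,\ldots,s_k$ and keeps the other signs. These operations, $k=1,\ldots,m$, generate all changes of signs. \hfill$\Box$

\begin{lemma}\label{Llift}
Let $(P_0,b)$ and $(P_1,b')$ be admissible pairs of the same type. Then there is a path in $\mathcal X$ from $(P_0,b)$ to a pair whose first component is $P_1$.
\end{lemma}

{\it Proof.} For $0\le\tau\le1$ put $P_\tau=(1-\tau)P_0+\tau P_1$ and $F_\tau=1-\Delta^2-P_\tau^2$. The conditions $|P|\le\sqrt{1-\Delta^2}$ for $\lambda>0$ and $s_kP\ge\sqrt{1-\Delta^2}$ on the $k$-th band are convex. Therefore $F_\tau/\lambda\ge0$ for all real $\lambda\ne0$, and the real zeros of $F_\tau$ have even multiplicity.

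By Lemmas~\ref{Lhom} and \ref{Las}(b), $F_\tau=\sin^2\ell\zeta+o(e^{2\ell|\Im\zeta|})$ at $\infty$, uniformly in $\tau$. By (\ref{inv}) the same holds at $0$ with $1/\zeta$ in place of $\zeta$. So for large $j$ the circles $|\lambda|^{\pm1}=((j+\frac12)\pi/\ell)^2$ contain no zeros. They cut the $\lambda$-plane into rings, and in each ring the number of zeros is independent of $\tau$. By the argument principle this number is $2$, except in the central ring.

In each ring take the zeros with $\Im\lambda>0$, and the real zeros with half their multiplicity. This finite collection depends continuously on $\tau$, so it can be enumerated by continuous functions $z_j(\tau)$. Replacing some of these functions by their conjugates, we may assume that the $z_j(0)$ are the zeros of $b/\zeta$. Put
$$
\Pi_\tau(\lambda)={\prod}'\bigl(1-z_j(\tau)/\lambda\bigr)\,{\prod}''\bigl(1-\lambda/z_j(\tau)\bigr),
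$$
where the first product is over the rings inside the central one and the second is over the remaining rings. The products converge uniformly in $\tau$, and have order $1/2$ in $1/\lambda$ and in $\lambda$ respectively.

The function $F_\tau/\Pi_\tau\Pi_\tau^*$ has no zeros. So it equals $\lambda^K\exp(h_+(\lambda)+h_-(1/\lambda))$ with entire $h_\pm$. Since $F_\tau$ has order $1/2$ at both ends, Hadamard's theorem shows that $h_\pm$ are constant. Thus $F_\tau=c_\tau\lambda^K\Pi_\tau\Pi_\tau^*$. Restricting to one of our circles, we see that $K$ is constant and $c_\tau$ is continuous. The sign condition shows that $K$ is odd and $c_\tau>0$.

The function $b_\tau=\sqrt{c_\tau}\,\zeta^K\Pi_\tau(\zeta^2)$ is odd, continuous in $\tau$, and $b_\tau b_\tau^*=F_\tau$. It has order $1$ in $\zeta^{\pm1}$. On both axes $|b_\tau|^2=|F_\tau|\le Ce^{2\ell y}$. The Phragm\'en-Lindel\"of principle, applied to $b_\tau e^{\pm i\ell(\zeta-1/\zeta)}$ in the quadrants, gives $b_\tau\in\mathcal B$.

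Finally, the Hadamard argument applied to $b/\zeta$, together with $bb^*=F_0$, gives $b=cb_0$ with $|c|=1$. The required path is $(P_\tau,cb_\tau)$. \hfill$\Box$

\medskip
A given $P$ may admit uncountably many functions $b$, one for each choice of a zero from every conjugate pair. So convexity alone does not give connectedness. The next lemma removes this difficulty.

\begin{lemma}\label{Lmax}
Each type contains a pair $(\hat P,\hat b)$ such that every admissible pair $(\hat P,b)$ has $b=c\hat b$ with $|c|=1$.
\end{lemma}

{\it Proof.} Fix $\lambda_0=\zeta_0^2<0$ with $|\Delta(\lambda_0)|>1$. The pairs of the given type form a nonempty compact set. Let $(\hat P,\hat b)$ maximize $P(\lambda_0)$ on it. Then any admissible pair $(\hat P,b)$ is a maximizer too.

Write $b=X+iY$ with real odd $X,Y$, so that $bb^*=X^2+Y^2$. For a fixed $\nu>0$ consider the Lax equation for the vector $\vec V=(X,Y,P)$:
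$$
\frac{d}{d\tau}\vec V(\zeta)=\frac{\bigl(\zeta X(\nu),\ \zeta Y(\nu),\ \nu P(\nu^2)\bigr)\times\vec V(\zeta)}{\zeta^2-\nu^2}.
$$
At $\zeta=\pm\nu$ the first factor equals $\nu\vec V(\pm\nu)$, so the poles cancel. The right-hand side respects reality and the parities, and it is a bounded quadratic map on the corresponding closed real subspace of $\mathcal B^3$. So the equation is solvable for small $|\tau|$. It preserves $\vec V\cdot\vec V=1-\Delta^2$, hence it preserves admissibility and the type.

At a maximizer the derivative of $P(\lambda_0)$ vanishes. This means that
$$
X(\nu)Y(\zeta_0)=Y(\nu)X(\zeta_0)\qquad\mbox{for all }\nu>0 .
$$
The numbers $X(\zeta_0)$, $Y(\zeta_0)$ are purely imaginary. They are not both zero, because $1-\Delta^2-\hat P^2<0$ at $\lambda_0$. So $X$ and $Y$ are linearly dependent over $\R$, and $b=cb_1$ with $|c|=1$ and $b_1$ real. The equation $b_1^2=1-\Delta^2-\hat P^2$ determines $b_1$ up to sign. \hfill$\Box$

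\medskip
By Lemmas~\ref{Llift} and \ref{Lmax}, every pair of a given type is joined by a path to the circle $\{(\hat P,c\hat b)\}$. So each type is path-connected. Together with Lemmas~\ref{Lhom} and \ref{Lback}, this proves Theorem~\ref{T1}.

\section{Topological charge of the periodic solutions.}

\begin{theorem}\label{T2}
The topological charge of any periodic field is
\begin{equation}\label{main1}
n=\frac12\sum_{k=1}^ms_k\bigl(\Delta(E_{2k})-\Delta(E_{2k-1})\bigr).
\end{equation}
Let $d$ be the number of bands with $\Delta(E_{2k})\ne\Delta(E_{2k-1})$. The values of $n$ on $\mathcal I$ are exactly the numbers $d-2j$, $j=0,\ldots,d$. The value $d-2j$ is taken on exactly $2^{m-d}\binom dj$ components.
\end{theorem}

{\bf Proof}. The charge will appear as the winding of $a(\lambda)$ along $\R_-$. For later use we consider any field on $[0,T]$, periodic or not. By (\ref{neg}) and Lemma~\ref{Las}(b), there is a continuous {\bf phase}
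$$
\theta(\lambda)=\frac1\pi\arg a(\lambda),\quad\lambda\in\R_-,\qquad\theta(-\infty)=0 .
$$
Define also a signed measure on $\R_-$ by
\begin{equation}\label{q}
q=\frac1\pi\,\sgn P\ d\arccos\Delta\ \mbox{ on the bands},\qquad q=0\ \mbox{ elsewhere}.
\end{equation}

\begin{lemma}\label{Lph}
(a) Every solution of (\ref{pr}) satisfies
$$
\left|\frac{\phi(T)-\phi(0)}{2\pi}-\theta(-\kappa^2)\right|<\frac12 .
$$

(b) The limit $\theta(0)$ exists and equals $[u(T)-u(0)]/2\pi$.

(c) For $\kappa\ge1$, both $|\theta(-\kappa^2)|$ and $|\theta(0)-\theta(-\kappa^{-2})|$ are at most $2+(\En+T)/\kappa$.

(d) The measure $q$ has a continuous primitive $\vartheta$ with $|\vartheta-\theta|<1$. Outside the bands $\vartheta$ is the integer nearest to $\theta$.
\end{lemma}

{\it Proof.} (a) Let $\phi(0)=\alpha$. The first component of the equality $Me_\alpha=re_{\phi(T)}$, $r>0$, gives
$$
re^{i(\phi(T)-\alpha)/2}=a\,(1-ie^{-i\alpha}b/a),\qquad |b/a|<1 .
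$$
So the difference in (a) lies within $1/2$ of an even integer. By continuity this integer does not depend on $\alpha$ and $\kappa$. It is zero, because $\phi(T)\to0$ for $\alpha=0$, $\kappa\to\infty$ (Appendix~1).

(b) Let $\hat\theta$ be the phase of the field $(-u,v)$. By (\ref{inv}),
\begin{equation}\label{thinv}
\theta(\lambda)=\frac{u(T)-u(0)}{2\pi}+\hat\theta(1/\lambda)
\end{equation}
up to an even integer. The function $\phi-u$ solves (\ref{pr}) for the field $(-u,v)$ and the parameter $1/\kappa$. Applying (a) to both fields, we see that the integer is zero. Now let $\lambda\to0$.

(c) Take $\phi(0)=0$. By (\ref{pr}),
$$
(|w|+1)^2\ge(2\phi_x+\kappa\sin\phi)^2\ge8\kappa\,\phi_x\sin\phi .
$$
So each passage of $\phi$ from $2\pi j$ to $2\pi j\pm\pi$ contributes at least $16\kappa$ to $\int(|w|+1)^2dx\le8\En+2T$. Hence $|\phi(T)|/2\pi\le1+(\En+T)/\kappa$. It remains to use (a) and (\ref{thinv}).

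(d) Outside the bands $\Re a\ne0$. So the integer nearest to $\theta$ is well defined and locally constant there, and we take it for $\vartheta$. On a band $\Im a\ne0$, so $j<\theta<j+1$ for an integer $j$ with $(-1)^j=\sgn P$. There we put
$$
\vartheta=j+\tfrac1\pi\arccos\bigl((-1)^j\Delta\bigr).
$$
At an end of the band, the integer nearest to $\theta$ is $j$ if $(-1)^j\Delta=1$ and $j+1$ if $(-1)^j\Delta=-1$. So $\vartheta$ is continuous. The ends of the bands do not accumulate inside $\R_-$, and therefore $d\vartheta=q$. \hfill$\Box$

\medskip
For a periodic field there are no bands near the ends of $\R_-$. By (b) and (d), $\vartheta=0$ near $-\infty$ and $\vartheta=n$ near $0$. Thus $n=q(\R_-)$. Since $\frac1\pi\arccos\Delta=\frac12(1-\Delta)$ for $\Delta=\pm1$, this is (\ref{main1}). Exactly $d$ bands contribute to it, each with $\pm s_k$. The remaining statements follow from Theorem~\ref{T1}. This proves Theorem~\ref{T2}.

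\medskip
{\bf Example.} Take the rotating pendulum $u=0$, $v=c>2$. Here
$$
\Delta=\cos\Bigl(\tfrac T4\sqrt{c^2-2+\lambda+\lambda^{-1}}\Bigr),\qquad
d=2\Bigl\lfloor\tfrac T{4\pi}\sqrt{c^2-4}\Bigr\rfloor .
$$
The nonsingular curve of this solution has genus one, and both of its real tori have charge zero. But the isospectral set contains fields of every even charge between $-d$ and $d$. The nonzero charges come from the double points of the curve $\mu^2=1-\Delta^2$.

\section{Topological charge of the non-periodic solutions.}

A field on $[0,\infty)$ is a pair $(u,v)$ whose restriction to each $[0,L]$ is a field. We mark the objects related to a field on $[0,L]$ by the subscript $L$.

\begin{definition}
A family of fields on the segments $[0,L]$, $L\to\infty$, is {\bf regular} if $\En_L=O(L)$ and $L^{-1}\log\|M_L\|$ converges in $L^1_{loc}(\C^*)$. The limit $\gamma(\lambda)$ is the {\bf Lyapunov exponent}, and $N=\frac1{2\pi}\nabla^2\gamma$ is the {\bf density of states}. A field on $[0,\infty)$ is regular if the family of its restrictions is regular.
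\end{definition}

The functions $L^{-1}\log\|M_L\|$ are subharmonic and lie between $0$ and $y/4$. So $\gamma$ is subharmonic and locally bounded, and $N$ is a positive measure without atoms. Nothing is assumed about its support.

\begin{definition}
A regular field has {\bf Topological Type} $s$, where $s$ is a Borel function on $\R_-$, if the measures (\ref{q}) satisfy
\begin{equation}\label{type}
L^{-1}q_L(I)\to\int_Is\,dN\qquad\mbox{for every compact interval }I\subset\R_- .
\end{equation}
\end{definition}

\begin{theorem}\label{T3}
Consider a regular field on $[0,\infty)$ with Lyapunov exponent $\gamma$ and density of states $N$.

(a) $N(\R_-)\le\liminf\En_L/8L<\infty$.

(b) Every sequence $L\to\infty$ has a subsequence along which (\ref{type}) holds for some $s$ with $|s|\le1$, and $[u(L)-u(0)]/2\pi L\to\int_{\R_-}s\,dN$. In particular, if the field has a type $s$, then $|s|\le1$ $N$-almost everywhere, the density of topological charge exists, and
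\begin{equation}\label{main2}
\bar n=\int_{\R_-}s\,dN .
\end{equation}

(c) Every Borel function $s:\R_-\to[-1,1]$ is the type of a regular field with the same Lyapunov exponent $\gamma$.

Consequently, the densities of topological charge of the regular fields with exponent $\gamma$ fill exactly the segment $[-N(\R_-),N(\R_-)]$.
\end{theorem}

{\bf Proof}. We first bound the increments of the phase by $N$. Then we show that the bound is attained, by moving zeros of $a$ across $\R_-$.

\begin{lemma}\label{Lkey}
For any regular family and $-\infty\le\lambda_1<\lambda_2\le0$,
$$
\limsup L^{-1}|\theta_L(\lambda_2)-\theta_L(\lambda_1)|\le N\bigl((\lambda_1,\lambda_2)\bigr).
$$
\end{lemma}

{\it Proof.} By Lemma~\ref{Lph}(c) it suffices to consider a compact interval $I=[\lambda_1,\lambda_2]\subset\R_-$. In the domain $\lambda\notin[0,\infty)$, with $\Im\zeta>0$, consider the holomorphic functions
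$$
f_{\alpha\beta}(\lambda)=\det(e_\beta,M_Le_\alpha).
$$
Denote by $\langle\cdot\rangle$ the mean over $\alpha,\beta\in[0,2\pi]$. Up to a factor of modulus one, $f_{\alpha\beta}$ is a polynomial of degree at most one in each of $e^{i\alpha}$, $e^{i\beta}$. Its four coefficients have the same moduli as the entries of $M_L$. By Jensen's formula in each variable, $\exp\langle\log|f_{\alpha\beta}|\rangle$ is at least the largest of these moduli. It is also at most their sum. So
$$
\langle\log|f_{\alpha\beta}|\rangle=\log\|M_L\|+O(1)
$$
with an absolute constant. Divide by $L$ and apply $\frac1{2\pi}\nabla^2$. We find that the mean counting measure of the zeros of $f_{\alpha\beta}$, divided by $L$, converges vaguely to $N$. In particular, the mean number of zeros in $I$ is at most $LN(I)+o(L)$.

On $\R_-$ the function $f_{\alpha\beta}$ vanishes when the solution of (\ref{pr}) with $\phi(0)=\alpha$ has $\phi(L)\in\beta+2\pi\Z$. By Lemma~\ref{Lph}(a) and continuity, this happens at least $|\theta_L(\lambda_2)-\theta_L(\lambda_1)|-2$ times in $I$, for all $\alpha$ and $\beta$. \hfill$\Box$

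\begin{lemma}\label{Lflip}
Let $M$ be the monodromy matrix of a field, and let $z$ be a non-real zero of $a(\lambda)$. In (\ref{form}) replace $a$ by $aB$, where $B=(\lambda-\bar z)/(\lambda-z)$, and keep $b$. The result $\tilde M$ is the monodromy matrix of a field on the same segment, with the same energy. Its phase is
$$
\tilde\theta(\lambda)=\theta(\lambda)-2\sgn(\Im z)\,\omega_z(\lambda),\qquad
\omega_z(\lambda)=\frac1\pi\int_{-\infty}^\lambda\frac{|\Im z|\,d\tau}{|\tau-z|^2}.
$$
For a compact $K\subset\C^*$, the norm of $\log\|\tilde M\|-\log\|M\|$ in $L^1(K)$ is at most $C_K|\Im z|$, where $C_K$ depends only on $K$.
\end{lemma}

{\it Proof.} We have $BB^*=1$, and $B$ is bounded near $0$ and $\infty$. By (\ref{neg}), $\|\tilde M\|=\|M\|$ on $\R_-$. So Lemma~\ref{Lmon} applies to $\tilde M$. Since $B(\infty)=1$, formula (\ref{ab}) gives $D_\alpha=D_\beta=\pm I$. Thus $\tilde M$ is itself a monodromy matrix. The energy is unchanged, because it is determined by the norm on $\R_-$. The change of the phase is $\frac1\pi\arg B$.

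Finally, $\tilde M=\diag(B,1)\,M\diag(1,B^{-1})$. So $\log\|M\|$ changes by at most $|\log|B||$. The last estimate follows, since the gradient of $\log|\lambda-z|$ is bounded in $L^1(K)$ uniformly in $z$. \hfill$\Box$

\medskip
We shall also need to join fields without cancellation in the product of their monodromy matrices. For this we insert a {\bf junction}: the field $u=0$, $v=c$ on a segment of length $4$, where $0\le c\le1$. Its monodromy matrix is $K_c=\exp\bigl(ic\sigma_3+(\zeta-\zeta^{-1})J_0\bigr)$. Let $\varrho$ be a Gaussian probability measure on the $\zeta$-plane.

\begin{lemma}\label{Lglue}
There are numbers $\delta_L\to0$ with the following property. For any continuous matrix functions $X,Y$ on $\C^*$ that are nowhere the zero matrix, there is $c\in[0,1]$ with
$$
\int\min\left\{1,\ \frac1L\left|\log\frac{\|XK_cY\|}{\|X\|\,\|Y\|}\right|\right\}d\varrho\le\delta_L .
$$
\end{lemma}

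{\it Proof.} Fix $\zeta\ne0,\pm1$. The ratio under the logarithm lies between $|z_1^\dagger K_cz_2|$ and $\|K_c\|$, where $z_1,z_2$ are unit singular vectors of $X$ and $Y$. We have
$$
K_c=I\cos\Omega+\frac{\sin\Omega}\Omega\bigl(ic\sigma_3+(\zeta-\zeta^{-1})J_0\bigr),\qquad\Omega^2=c^2+(\zeta-\zeta^{-1})^2 .
$$
The coefficients of $I,\sigma_3,J_0$ are linearly independent entire functions of $c$. Since $\sigma_3$ and $J_0$ have no common eigenvector, $z_1^\dagger K_cz_2$ is not identically zero in $c$, for any unit vectors $z_1,z_2$. So the continuous functions
$$
h_L(\zeta,z_1,z_2)=\int_0^1\min\Bigl\{1,\ \tfrac1L\bigl|\log|z_1^\dagger K_cz_2|\bigr|+\tfrac1L\log\|K_c\|\Bigr\}dc
$$
decrease to zero. By Dini's theorem they do so uniformly in $z_1,z_2$. Hence $\delta_L=\int\max_{z_1,z_2}h_L\,d\varrho\to0$. The mean over $c$ of the integral in the lemma is at most $\delta_L$. \hfill$\Box$

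\medskip
{\it Construction of blocks.} For each integer $L\ge1$ take the restriction of the given field to $[0,L]$. Add at each end a {\bf linear piece}: a segment of length $1$ on which $v=0$ and $u$ moves linearly to the nearest multiple of $2\pi$. Call the resulting monodromy matrix $M'$. Then add a junction at each end. With $\Pi=\diag(1,0)$, choose the first junction by Lemma~\ref{Lglue} for $X=M'$, $Y=\Pi$, and the second for $X=\Pi$, $Y=M'K_c\Pi$.

We obtain a regular family of blocks with exponent $\gamma$, of length $L+10$ and energy $\En_L+O(1)$. Their entries $a_L$ satisfy $L^{-1}\log|a_L|\to\gamma$ locally in measure. These functions are subharmonic and locally uniformly bounded above. By the compactness theorem for such functions \cite[Theorem 4.1.9]{H}, they converge in $L^1_{loc}$. So the counting measure of the zeros of $a_L$, divided by $L$, converges vaguely to $N$. By (\ref{neg}), none of these zeros lies on $\R_-$.

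Let $\nu^\pm$ be finite positive measures on $\R_-$ with $\nu^++\nu^-\le N$. We can choose disjoint finite collections $Z_L^\pm$ of zeros of $a_L$, counted with multiplicity, such that
$$
\frac1L\sum_{z\in Z_L^\pm}\delta_z\to\nu^\pm,\qquad\max_{z\in Z_L^\pm}|\Im z|\to0,
$$
where the measures converge against bounded continuous functions. Indeed, cut $[-1/\varepsilon,-\varepsilon]$ into intervals $I$ shorter than $\varepsilon$. The open rectangle of points with $\Re z$ inside $I$ and $|\Im z|<\varepsilon$ contains at least $LN(I)-o(L)$ zeros. Assign $L\nu^\pm(I)+o(L)$ of them to $Z_L^\pm$, and let $\varepsilon\to0$ slowly.

By Lemma~\ref{Lflip} we may reflect any of the chosen zeros in the real axis. We form three new blocks. In the first all chosen zeros are placed below the axis, and in the second all are placed above it. In the third, $Z_L^+$ is placed above and $Z_L^-$ below. Denote their phases by $\theta_L^\downarrow$, $\theta_L^\uparrow$ and $\theta_L^\circ$. There are $O(L)$ reflections, each with $\Im z=o(1)$. So all three families are regular, with the same exponent $\gamma$ and the same energies.

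For fixed $\lambda\le0$ the function $z\mapsto\omega_z(\lambda)$ is bounded. It extends continuously to all real $z\ne\lambda$ as the indicator of $(-\infty,\lambda)$. The measures $\nu^\pm$ have no atoms, so
\begin{equation}\label{updown}
\begin{aligned}
L^{-1}\bigl(\theta_L^\uparrow-\theta_L^\downarrow\bigr)(\lambda)&\to2(\nu^++\nu^-)\bigl((-\infty,\lambda)\bigr),\\
L^{-1}\bigl(\theta_L^\circ-\theta_L^\downarrow\bigr)(\lambda)&\to2\nu^+\bigl((-\infty,\lambda)\bigr).
\end{aligned}
\end{equation}

{\it Proof of (a).} For any field $\En\ge\int2|u_x\sin(u/2)|\,dx$. By Lemma~\ref{Lph}(b) this gives $|\theta(0)|\le\En/8+1$. Take $\nu^-=0$, and let $\nu^+$ be the restriction of $N$ to a compact interval $I\subset\R_-$. The first line of (\ref{updown}) at $\lambda=0$ gives $N(I)\le\liminf\En_L/8L$.

\medskip
{\it Proof of (b).} Let $\theta_L$ be the phases of the restrictions of the given field. By (a) and Lemma~\ref{Lkey}, we can choose a subsequence along which $\theta_L/L$ converges at all rational $\lambda<0$. By the same lemma it then converges on the whole of $[-\infty,0]$. The limit $\rho$ satisfies $\rho(-\infty)=0$ and
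$$
|\rho(\lambda_2)-\rho(\lambda_1)|\le N\bigl((\lambda_1,\lambda_2)\bigr).
$$
By the Radon-Nikodym theorem, $\rho(\lambda)=\int_{-\infty}^\lambda s\,dN$ with $|s|\le1$. Lemma~\ref{Lph}(d) gives (\ref{type}), and Lemma~\ref{Lph}(b) gives $[u(L)-u(0)]/2\pi L\to\rho(0)$.

\medskip
{\it Proof of (c).} Take $\nu^\pm=\frac12(1\pm s)N$ on $\R_-$, and write $N_\lambda=N((-\infty,\lambda))$. By Lemma~\ref{Lkey}, both $|\theta_L^\uparrow(\lambda)|$ and $|\theta_L^\downarrow(\lambda)|$ are at most $LN_\lambda+o(L)$. By (\ref{updown}), their difference $\theta_L^\uparrow(\lambda)-\theta_L^\downarrow(\lambda)$ is $2LN_\lambda+o(L)$. This forces $\theta_L^\downarrow(\lambda)/L\to-N_\lambda$. The second line of (\ref{updown}) now gives
\begin{equation}\label{blk}
L^{-1}\theta_L^\circ(\lambda)\to\int_{-\infty}^\lambda s\,dN .
\end{equation}

Add linear pieces at both ends of the third blocks, and place these blocks one after another, $L=1,2,\ldots$. Before the $L$-th block insert a junction. Choose it by Lemma~\ref{Lglue}, with $X$ the monodromy matrix of this block and $Y$ that of everything already built. We obtain a field on $[0,\infty)$ with bounded mean energy.

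The quantity $L^{-1}\log(\|XK_cY\|/\|X\|\|Y\|)$ tends to zero locally in measure. It is locally uniformly bounded, by Lemma~\ref{Las}(a) and the equality $\|X^{-1}\|=\|X\|$. So it tends to zero in $L^1_{loc}$. Thus the $L$-th step adds $L+O(1)$ to the length, and adds $L\gamma+o(L)$ to $\log\|M\|$ in $L^1_{loc}$.

By Lemma~\ref{Lph}(a), phases add under concatenation with an error $O(1)$ for each piece. So by (\ref{blk}), for fixed $\lambda<0$ the $L$-th step adds $L\int_{-\infty}^\lambda s\,dN+o(L)$ to the phase.

An incomplete $L$-th step contributes $O(L)$ to $\log\|M\|$ and to the phase, by Lemma~\ref{Las}(a) and (\ref{pr}). This is negligible, since the total length is of order $L^2$. Therefore the new field is regular with exponent $\gamma$. By Lemma~\ref{Lph}(d) it has type $s$. This proves Theorem~\ref{T3}.

\section{Appendix 1. Asymptotics of the monodromy matrix.}

Here we prove Lemma~\ref{Las}. Statement (a) holds because the Hermitian part of $A$ has norm at most $y/4$.

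For $|\zeta|\ge1$, Duhamel's formula and (a) show that $e^{-\ell|\Im\zeta|}M$ is Lipschitz in $w\in L^1$, uniformly in $\zeta$. So it suffices to prove (b) for smooth $w$. In this case the substitution $\Phi=(I+\frac{iw}{2\zeta}J_0\sigma_3)\tilde\Phi$ turns $A$ into $\frac14\zeta J_0+O(1/\zeta)$, and (b) follows.

For (c), take the solution of (\ref{pr}) with $\phi(0)=0$, $r(0)=1$. Squaring the equation $2\phi_x+\kappa\sin\phi=w+O(1/\kappa)$ and integrating, we get
$$
4\int_0^x\phi_x^2+\kappa^2\int_0^x\sin^2\phi+4\kappa\bigl(1-\cos\phi(x)\bigr)=\int_0^xw^2+O(1/\kappa).
$$
So $\phi\to0$ uniformly, and $\kappa\sin\phi$ is bounded in $L^2$. By the equation, $\kappa\sin\phi\to w$ weakly. The $L^2$ norm is weakly lower semicontinuous, so the identity at $x=T$ gives
$$
\kappa^2\int_0^T\sin^2\phi\to\int_0^Tw^2,\qquad\kappa\,\phi(T)^2\to0 .
$$
By the second equation (\ref{pr}), $\log r(T)$ has the expansion stated in (c).

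The vectors $e_0,e_\pi$ are orthogonal and have equal length. In this basis $M$ is a real matrix $Y$ with determinant $1$. We have just shown that $Y_{11}=r(T)(1+o(1/\kappa))$ and $Y_{21}=o(\kappa^{-1/2}e^{\ell\kappa})$. The transposed matrix corresponds to the coefficients $u(T-x)$, $-w(T-x)$, so $Y_{12}$ satisfies the same estimate. Then $Y_{22}=(1+Y_{12}Y_{21})/Y_{11}=o(\kappa^{-1}e^{\ell\kappa})$. Hence both the trace and the norm of $Y$ equal $r(T)(1+o(1/\kappa))$.

\section{Appendix 2. Ergodic fields and finite-gap solutions.}

{\bf Ergodic fields.} Let $(e^{iu},v)$ be a stationary ergodic random field of finite mean energy. By the ergodic theorem, $\En_L=O(L)$ almost surely. By Kingman's subadditive theorem, for each $\lambda$ the quantity $L^{-1}\log\|M_L\|$ converges almost surely to a constant. Fubini's theorem and Lemma~\ref{Las}(a) then show that almost every realization is regular.

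By Lemma~\ref{Lph}(a), $\theta_L(\lambda)+\frac32$ is also subadditive. So almost surely $\theta_L(\lambda)/L$ has a non-random limit at all rational $\lambda<0$. The proof of Theorem~\ref{T3}(b) now shows that almost every realization has a type, which is non-random. Thus (\ref{main2}) holds for every such field.

\medskip
{\bf Finite-gap solutions.} We check that (\ref{main2}) reduces to (\ref{GNf}), using the notation of Section~\ref{Sfg}. By the $\Theta$-functional formulas, the Baker-Akhiezer function has the form $\Phi=e^{ipx}\chi$. Locally on the curve, away from the poles, $\chi$ is a continuous function of the point of the curve and of a point moving with $x$ on a compact real torus. Hence the solution is regular, with $\gamma=|\Im p|$.

The ratio of the components is fixed by its poles and its behaviour at $0$ and $\infty$. It is $\Phi_2/\Phi_1=i(\mu+\lambda P_{g-1})/\zeta Q$. By (\ref{adm}), for $\lambda<0$
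$$
\left|\frac{\Phi_2}{\Phi_1}\right|^2=\left|\frac{\mu+\lambda P_{g-1}}{\mu-\lambda P_{g-1}}\right| .
$$

Where $R<0$ this ratio equals $1$. So $\Phi$ is proportional to $e_\phi$, where $\phi$ solves (\ref{pr}) and is equicontinuous in $\lambda$ for all $x$. By Lemma~\ref{Lph}(a), the increments of $\theta_L$ over compact subintervals are bounded in $L$. These intervals contribute nothing to (\ref{main2}).

Over $(E_{2k},E_{2k-1})$ take the sheet with $\sgn\mu=s_k$. There the ratio is less than $1$. So the quantity $|\Phi_1|^2-|\Phi_2|^2$, which does not depend on $x$, is positive. Hence $|\Phi_1|$ is bounded below on the whole line, $p$ is real, and $\chi_1$ stays away from zero. Since $\Phi_1(L)=a_L\Phi_1(0)+b_L\Phi_2(0)$ and the first term dominates, the increments of $\pi\theta_L$ over compact subintervals equal those of $Lp$ up to $O(1)$.

Thus on this interval $dN=|dp|/\pi$ and $s\,dN=dp/\pi$, with $dp$ taken on the sheet $\sgn\mu=s_k$. In particular $s=\pm1$. Since $dp$ changes sign with $\mu$, summation over $k$ gives (\ref{GNf}).

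\end{document}
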